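# Artifacts in limited-data spherical Radon inversion: a proof by the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barannyk, Frikel and Nguyen described the filtered backprojection of spherical Radon data collected on part of a convex curve or surface. If the data cutoff vanishes to order $k$ at the edge, the operator is pseudodifferential of order $0$ along the diagonal, away from the artifact relation. Along that relation, off the diagonal, it is a Fourier integral operator of order $-k-\frac12$. We give a short proof that works in every dimension. Polar coordinates centred at the midpoint of $x$ and $y$ turn the kernel into a Fourier integral over a cone, and the divergence theorem moves this integral to the boundary of the cone. We also show that the order is exact, and we derive the Sobolev and conormal estimates for the artifacts directly.

## 1. Statement and previous work

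Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex open set with smooth boundary $S$ and outer unit normal $\nu$. For $x,y\in\Omega$ and $z\in S$ put
$$
w(x,z)=(z-x)\cdot\nu_z>0,\qquad \Phi=|y-z|^2-|x-z|^2 .
$$
Let $\mathcal Rf(z,r)$ be the integral of $f$ over the sphere with centre $z$ and radius $r$. The reconstruction operator of [1] is $T=T_\chi=\mathcal B\chi\mathcal P\mathcal R$, where $\chi$ is a bounded real function on $S$ and
$$
\mathcal Ph(r)=\int_{\mathbb R}\int_0^\infty e^{i\lambda(s^2-r^2)}|\lambda|^{n-1}h(s)\,ds\,d\lambda,\qquad
\mathcal Bg(x)=\frac1{2\pi^n}\int_S w(x,z)\,g(z,|x-z|)\,d\sigma(z).
$$
Its Schwartz kernel is
$$
\mu=\mu_\chi(x,y)=\frac1{2\pi^n}\int_S\int_{\mathbb R}e^{i\lambda\Phi}\,|\lambda|^{n-1}w(x,z)\chi(z)\,d\lambda\,d\sigma(z). \tag{1}
$$

Let $\Gamma\subset S$ be a compact region with smooth boundary $\gamma$, and let $k\ge0$ be an integer. Unless stated otherwise, $\chi$ is zero outside $\Gamma$, the restriction $\chi|_\Gamma$ is smooth up to the boundary, and its derivatives of order less than $k$ vanish on $\gamma$. The sharp cutoff $\chi=1_\Gamma$ has $k=0$.

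Let $z_\pm(x,\xi)$ be the point where the ray from $x$ in direction $\pm\xi$ meets $S$. Let $\Delta$ be the diagonal of $(T^*\Omega\setminus0)^2$, and let $\Delta_\Gamma$ be the part of $\Delta$ where $z_+$ or $z_-$ lies in $\Gamma$. The artifact relation is $\Lambda=\bigcup_{z\in\gamma}\Lambda_z$, where
$$
\Lambda_z=\bigl\{(x,2\lambda(z-x);\,y,2\lambda(z-y)):\ \lambda\ne0,\ |x-z|=|y-z|,\ x-y\perp T_z\gamma\bigr\}.
$$
For $n=2$, the set $\gamma$ is finite, it carries counting measure, and $T_z\gamma=0$. Note that $\Lambda\setminus\Delta$ is exactly the part of $\Lambda$ over
$$
X=\{(x,y)\in\Omega\times\Omega:\ x\ne y\}.
$$
As usual, $\mathrm{WF}'$ is the wave front set with the sign of the second covector reversed.

**Theorem 1.**

**(a)** $\mathrm{WF}'(\mu)\subset\Delta_\Gamma\cup\Lambda$.

**(b)** Microlocally near each point of $\Delta\setminus\Lambda$, we have $\mu\in I^0(\Delta)$, with principal symbol $\frac12[\chi(z_+)+\chi(z_-)]$.

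**(c)** On $X$ we have $\mu\in I^{-k-1/2}(\Lambda)$. At a point of $\Lambda_z\setminus\Delta$, the principal symbol is nonzero if and only if the $k$-th normal derivative of $\chi|_\Gamma$ at $z$ is nonzero.

**(d)** If $n=2$ and $\Gamma$ is an arc with endpoints $z_1,z_2$, then $\mu=\mu_1+\mu_2$, where $\mathrm{WF}'(\mu_j)\subset\Delta\cup\Lambda_{z_j}$, and $\mu_j\in I^{-k-1/2}(\Lambda_{z_j})$ on $X$.

### Previous work

For $n=2,3$, apart from the second sentence of (c), this is the main result of Barannyk, Frikel and Nguyen [1, Theorems 2.3 and 3.2, Propositions 2.1 and 3.1]. Earlier, Nguyen treated smooth cutoffs [6]. He also treated segments and rectangles in a flat observation surface, with exact orders [7]. Frikel and Quinto [2] located the artifacts using the calculus of wave front sets. For a recent general framework for limited-data artifacts, see Quinto and Rieder [10].

The only earlier proof of the curved case that I know is the one in [1]. It treats $n=2$ and $n=3$ separately, and it uses:

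1. the product and composition theorems for wave front sets;
2. the substitution $\xi=2\lambda(z-x)$, which leaves a nonlinear phase, followed by a theorem on the equivalence of phase functions;
3. microlocalization near a point of $\gamma$, a transversality argument, and an endpoint expansion whose oscillatory remainder must be shown to be a symbol;
4. for $n=3$, boundary normal coordinates, a lift to $\Omega\times\gamma$, and the composition theorem for Fourier integral operators.

### What is new

The main contribution is the proof of Theorem 1 in Section 3, which uses none of items 1–4. The midpoint substitution makes the phase exactly linear, so one formula serves both on and off the diagonal. The divergence theorem then gives an explicit expansion on all of $X$ at once. Its remainder is bounded by taking absolute values. The extension to all $n$ and the exactness of the order come from the same computation.

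Section 4 derives the consequences for $Tf$ stated in [1], again without composition or boundedness theorems for Fourier integral operators. It is not needed for Theorem 1.

The individual devices are classical. Linearizing a phase in $x-y$ is Kuranishi's trick, which here is explicit and global. The midpoint form of $\Phi$ appears in Haltmeier's work on full data [3]. Applying the divergence theorem to the Fourier transform of a domain is standard; see Herz [4]. In planar limited-angle X-ray tomography, the kernel is a Fourier integral over a fixed sector from the outset, and Nguyen [8, 9] treats it by integration by parts in the frequency variable. The midpoint substitution puts the curved spherical problem into a similar form.

## 2. Conventions and standard facts

We write $\equiv$ for equality modulo a smooth function, and $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. The class $S^r$ consists of the usual symbols of order $r$. The proof of Theorem 1 uses the following textbook material from [5].

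**(F1) Non-stationary phase** (Theorem 7.7.1). Let $u\in C_c^\infty$ and let $\phi$ be real. Suppose that on $\operatorname{supp}u$ we have $|\nabla\phi|\ge cR$ and all derivatives of $\phi$ are $O(R)$. Then $\int e^{i\phi}u=O((1+R)^{-N})$ for every $N$, uniformly for $u$ in bounded sets.

**(F2) Amplitudes** (Chapter 18). If $a(x,y,\zeta)\in S^r$, then $(2\pi)^{-n}\int e^{i(x-y)\cdot\zeta}a\,d\zeta$ is the kernel of a pseudodifferential operator of order $r$. Its principal symbol is $a(x,x,\zeta)$.

**(F3) Asymptotic sums** (Proposition 18.1.3). Given $b_j\in S^{r-j}$ for $j\ge0$, there is $b\in S^r$, supported in the union of their supports, with $b-\sum_{j<N}b_j\in S^{r-N}$ for all $N$.

**(F4) The classes $I^r$** (Section 25.1). A phase function $\phi(x,y,\theta)$, $\theta\in\mathbb R^d$, is nondegenerate if the differentials of $\phi_{\theta_1},\dots,\phi_{\theta_d}$ are independent where $\phi_\theta=0$. In that case, for $b\in S^r$,
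$$
\int e^{i\phi}b\,d\theta\in I^{r+(d-n)/2}(\Lambda_\phi),\qquad \Lambda_\phi=\{(x,\phi_x;y,-\phi_y):\phi_\theta=0\}.
$$
This distribution has $\mathrm{WF}'\subset\Lambda_\phi$. Its principal symbol is a nonvanishing multiple of the leading term of $b$ on $\{\phi_\theta=0\}$.

For $M=S$ or $M=\gamma$, write
$$
K_M(b)=\int_M\int_{\mathbb R}e^{i\lambda\Phi}\,b(x,y,z,\lambda)\,d\lambda\,d\sigma_M(z).
$$
Say that $b$ has *growth $r$* if every $\partial_{x,y}^\alpha b$ is $O(\langle\lambda\rangle^r)$, uniformly in $z$ and locally uniformly in $(x,y)$. Only measurability is required in $(z,\lambda)$.

Since $\nabla_y\Phi=2(y-z)\ne0$, pairing the integrand with a test function gives rapid decay in $\lambda$, by (F1). This defines $K_M(b)$, and in particular (1), as a distribution. Dominated convergence gives two properties:

- $K_M(b_\varepsilon)\to K_M(b)$ if $b_\varepsilon\to b$ pointwise with uniform growth bounds.
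- $K_M(b)\in C^\ell$ if $b$ has growth $r<-\ell-1$.

## 3. Proof of Theorem 1

### Step 1. The kernel is a Fourier integral over a cone

Put $m=(x+y)/2\in\Omega$ and $v=x-y$. Then
$$
\lambda\Phi=v\cdot\zeta,\qquad\text{where }\ \zeta=2\lambda(z-m).
$$
Each ray from $m$ meets $S$ exactly once. So $(z,\lambda)\mapsto\zeta$ is a bijection from $S\times(0,\infty)$ to $\mathbb R^n\setminus0$, and
$$
d\zeta=2^n\lambda^{n-1}w(m,z)\,d\lambda\,d\sigma(z).
$$
As $w>0$, the inverse functions $z=z_+(m,\zeta)$ and $\lambda(m,\zeta)$ are smooth in $(m,\zeta)$. They are homogeneous in $\zeta$ of degrees $0$ and $1$. Let $C=C_m$ be the image of $\Gamma\times(0,\infty)$. Integrals over $C$ and $\partial C$ are understood through this substitution, as distributions $K_S$ and $K_\gamma$.

Fix a real $\kappa\in C^\infty(\mathbb R)$ with $\kappa=0$ for $\lambda\le\frac12$ and $\kappa=1$ for $\lambda\ge1$. In (1), bounded $\lambda$ contribute a smooth function, and the part $\lambda<0$ is the complex conjugate of the part $\lambda>0$. Hence
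$$
\mu\equiv(2\pi)^{-n}\operatorname{Re}\int_{C}e^{iv\cdot\zeta}a\,d\zeta,\qquad
a(x,y,\zeta)=\kappa(\lambda)\,\chi(z)\,\frac{w(x,z)}{w(m,z)}. \tag{2}
$$

If $\chi$ is smooth on all of $S$, we may take $\Gamma=S$, and then $a\in S^0$. In that case (2) is a pseudodifferential kernel with amplitude $\frac12[a(x,y,\zeta)+a(x,y,-\zeta)]$. The quotient of weights equals $1$ when $x=y$, so (F2) gives
$$
\chi\in C^\infty(S)\ \Longrightarrow\ \mu_\chi\in I^0(\Delta),\ \text{with principal symbol }\tfrac12[\chi(z_+)+\chi(z_-)]. \tag{3}
$$

### Step 2. Off the diagonal: proof of (c)

On $X$ put $L=i|v|^{-2}\,v\cdot\nabla_\zeta$. For any smooth $u$,
$$
e^{iv\cdot\zeta}u=\operatorname{div}_\zeta\Bigl(\frac{v}{i|v|^2}\,e^{iv\cdot\zeta}u\Bigr)+e^{iv\cdot\zeta}Lu .
$$
Let $\mathbf n$ be the outer unit normal of $\partial C$. Applying the divergence theorem $N$ times gives
$$
\int_Ce^{iv\cdot\zeta}a\,d\zeta
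=\sum_{j<N}\int_{\partial C}e^{iv\cdot\zeta}\,\frac{v\cdot\mathbf n}{i|v|^2}\,L^ja\,dS+\int_Ce^{iv\cdot\zeta}L^Na\,d\zeta. \tag{4}
$$

To justify (4), note that by homogeneity $L=c\,\partial_\lambda+\lambda^{-1}V$ in the coordinates $(z,\lambda)$. Here $c$ is a function on $S$ and $V$ is a vector field on $S$, both depending smoothly on $(x,y)\in X$. The identity holds classically for $a_\varepsilon=(1-\kappa(\varepsilon\lambda))a$, which has compact support away from the vertex. Each $L^ja_\varepsilon$ has growth $-j$ uniformly in $\varepsilon$, so we may let $\varepsilon\to0$.

The last term of (4) is $K_S$ of an amplitude of growth $n-1-N$. It is therefore of class $C^{N-n-1}$.

On $\partial C$ we have $dS=\lambda^{n-2}J(m,z)\,d\lambda\,d\sigma_\gamma$, with $J$ smooth and positive. So the $j$-th boundary term is $K_\gamma(b_j)$, where
$$
b_j=\lambda^{n-2}J\,\frac{v\cdot\mathbf n}{i|v|^2}\,L^ja\Big|_{z\in\gamma}
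$$
is smooth, and homogeneous of degree $n-2-j$ for $\lambda\ge1$. Since $\chi$ vanishes to order $k$, we have $b_j=0$ for $j<k$.

Take $b\sim\sum_{j\ge k}b_j$ by (F3). The left side of (4) differs from $K_\gamma(b)$ by a $C^{N-n-1}$ function for every large $N$, hence by a smooth function. Taking real parts in (2), we obtain
$$
\mu\equiv K_\gamma(B)\ \text{ on }X,\qquad B(\lambda)=\frac{b(\lambda)+\overline{b(-\lambda)}}{2(2\pi)^n}\in S^{n-2-k}. \tag{5}
$$

It remains to recognize (5) as an instance of (F4). Using a partition of unity, work in a chart $z=z(s)$ of $\gamma$, and put $\theta=(\lambda,\lambda s)\in\mathbb R^{n-1}$. (A similar substitution is used for straight edges in [7].) For $n=2$ this means $\theta=\lambda$. We have $d\theta=|\lambda|^{n-2}d\lambda\,ds$, and $|\theta|$ is comparable to $|\lambda|$ on the support. So the amplitude becomes a symbol of order $-k$ in $\theta$.

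Use $(m,v)$ as coordinates on $X$. The phase is $\phi=\lambda\Phi=v\cdot\zeta(m,\theta)$, so $\phi_{\theta_i}=v\cdot\partial_{\theta_i}\zeta$. The $n-1$ vectors $\partial_{\theta_i}\zeta$ form a basis of the tangent plane $\mathbb R(z-m)\oplus T_z\gamma$ of $\partial C$. They are also the $v$-gradients of the $\phi_{\theta_i}$. Hence $\phi$ is nondegenerate, and
$$
\phi_\theta=0\iff v\parallel\mathbf n\iff |x-z|=|y-z|\ \text{ and }\ x-y\perp T_z\gamma .
$$
Also $\phi_x=2\lambda(z-x)$ and $-\phi_y=2\lambda(z-y)$. Thus $\phi$ parametrizes $\Lambda$, and (F4) gives the order
$$
-k+\frac{(n-1)-n}{2}=-k-\frac12 .
$$

Finally, a point $(x,\xi;y,\eta)\in\Lambda\setminus\Delta$ determines $\lambda$, and then $z$, uniquely and smoothly, because $\eta-\xi=2\lambda v$. So $\Lambda\setminus\Delta$ is embedded, and only one critical point contributes to the principal symbol. At that point $v=\pm|v|\mathbf n$, so
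$$
|b_k|=\lambda^{n-2}J\,|v|^{-k-1}\,|\partial_{\mathbf n}^ka|\qquad(\lambda\ge1).
$$
This is nonzero exactly when the $k$-th normal derivative of $\chi|_\Gamma$ at $z$ is nonzero. The case $\lambda<0$ follows by conjugation. This proves (c).

### Step 3. Over the diagonal: proof of (a), (b) and (d)

**Lemma 2.** For any bounded measurable $\chi$, every point of $\mathrm{WF}'(\mu_\chi)$ has the form $(x,2\lambda(z-x);y,2\lambda(z-y))$ with $\lambda\neq0$ and $z\in\operatorname{supp}\chi$.

*Proof.* Suppose that $(x_0,\xi_0;y_0,\eta_0)$, with $(\xi_0,\eta_0)\ne0$, is not of this form. Let $\psi$ be a cutoff near $(x_0,y_0)$. By (1), the Fourier transform of $\psi\mu_\chi$ at $(\xi,-\eta)$ is an integral with phase $\lambda\Phi-x\cdot\xi+y\cdot\eta$. The $(x,y)$-gradient of this phase is
$$
G=\bigl(2\lambda(z-x)-\xi,\ \eta-2\lambda(z-y)\bigr).
$$
It is nonzero when $(x,y)=(x_0,y_0)$, $z\in\operatorname{supp}\chi$, and $(\xi,\eta)=t(\xi_0,\eta_0)$ with $t\ge0$ and $t+|\lambda|=1$. By compactness and homogeneity,
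$$
|G|\ge c\,(|\lambda|+|\xi|+|\eta|)
$$
if $\operatorname{supp}\psi$ is small and $(\xi,\eta)$ lies in a narrow cone around $(\xi_0,\eta_0)$. Apply (F1) in $(x,y)$, then integrate in $\lambda$ and $z$. The Fourier transform decays rapidly in that cone. ∎

*Proof of (a).* Over $X$, use (c). Over $x=y$, Lemma 2 gives $\xi=\eta=2\lambda(z-x)$ with $z\in\Gamma$, so the point lies in $\Delta_\Gamma$.

*Proof of (b).* At a point of $\Delta\setminus\Lambda$, neither $z_+$ nor $z_-$ lies on $\gamma$. Choose $\tilde\chi\in C^\infty(S)$ equal to $\chi$ near both. By Lemma 2, $\mu_\chi-\mu_{\tilde\chi}=\mu_{\chi-\tilde\chi}$ is microlocally smooth at the point. Now apply (3) to $\tilde\chi$.

*Proof of (d).* Take $\psi\in C^\infty(S)$ equal to $1$ near $z_1$ and to $0$ near $z_2$. Put $\mu_1=\mu_{\psi\chi}$ and $\mu_2=\mu_{(1-\psi)\chi}$. For $\mu_j$, all boundary terms of (4) at the other endpoint vanish. So Step 2 gives $\mu_j\in I^{-k-1/2}(\Lambda_{z_j})$ on $X$. Over $x=y$, use Lemma 2.

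Theorem 1 is proved. ∎

## 4. The strength of the artifacts

By Lemma 2, neither covector vanishes on $\mathrm{WF}'(\mu)$. Any operator with such a kernel extends to $\mathcal E'(\Omega)$ and satisfies
$$
\mathrm{WF}(Tf)\subset\mathrm{WF}'(\mu)\circ\mathrm{WF}(f) \tag{6}
$$
by [5, Theorem 8.2.13]. For $p=(x_0,\xi_0)\in T^*\Omega\setminus0$, let
$$
O(p)=\{q\ne p:\ (p;q)\in\Lambda\}.
$$
These are the covectors that can generate an artifact at $p$. None of them lies over $x_0$.

Below, "at $p$" means microlocally at $p$. A distribution is *conormal of order $r$* to a curve $\{h=0\}$, with $dh\neq0$, if it has the form $\int e^{i\theta h(y)}c(y,\theta)\,d\theta$ with $c\in S^r$. Smaller $r$ means smoother.

**Corollary 3.** Let $f\in\mathcal E'(\Omega)$ and $s\in\mathbb R$.

**(i)** If neither of $z_\pm(p)$ lies in $\Gamma$, then $Tf$ is smooth at $p$. If neither lies on $\gamma$ and $\chi(z_+)+\chi(z_-)\ne0$, then $Tf$ is $H^s$ at $p$ if and only if $f$ is.

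**(ii)** If $f$ is $H^{s+k}$ at $p$ and $H^s$ at every point of $O(p)$, then $Tf$ is $H^{s+k}$ at $p$.

**(iii)** Let $n=2$ and $p\notin\mathrm{WF}(f)$. For $z\in\gamma\cap\{z_+(p),z_-(p)\}$, let $\Sigma_z$ be the circle through $x_0$ with centre $z$. Suppose that $O(p)\cap\mathrm{WF}(f)$ is finite. Suppose also that at each of its points, $f$ is conormal of order $r$ to a curve having contact of order exactly one with the corresponding circle. Then at $p$, $Tf$ is a sum of distributions conormal of order $r-k-\frac12$ to the circles $\Sigma_z$.

In (iii) there is at most one circle, unless both $z_\pm(p)$ lie on $\gamma$. Parts (ii) and (iii) are the gains of $k$ and $k+\frac12$ orders found in [1]. Part (ii) also allows $f$ to be singular at $p$ itself, which the argument in [1] excludes.

The Sobolev bound we need also follows from Step 1.

**Lemma 4.** Let $M=S$ or $\gamma$, and let $d=\dim M$. If $b$ has growth $d-j$ on $\Omega\times\Omega$, then the operator with kernel $K_M(b)$ maps $H^s_{\rm comp}(\Omega)$ continuously to $H^{s+j}_{\rm loc}(\Omega)$ for every $s$.

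*Proof.* Let $f,g$ be smooth and supported in a fixed compact subset of $\Omega$. Put $Ff(z,\lambda)=\int e^{i\lambda|y-z|^2}f(y)\,dy$. We claim that
$$
\int_{\mathbb R}\|Ff(\cdot,\lambda)\|_{L^2(M)}^2\,\langle\lambda\rangle^{2s+d}\,d\lambda\lesssim\|f\|_{H^s}^2. \tag{7}
$$

For $M=S$, the left side is $(Af,f)$, where $A$ has kernel $K_S(\langle\lambda\rangle^{2s+n-1})$. By the substitution of Step 1, $A$ is pseudodifferential of order $2s$. It therefore maps $H^s_{\rm comp}$ to $H^{-s}_{\rm loc}$, which gives (7).

For $M=\gamma$, use the trace inequality $\|u\|_{L^2(\gamma)}^2\lesssim\|u\|_{L^2(S)}\|u\|_{H^1(S)}$ and the identity $\partial_{z_l}Ff=2i\lambda\,(z_lFf-F(y_lf))$. They give
$$
\|Ff\|_{L^2(\gamma)}^2\lesssim\langle\lambda\rangle\Bigl(\|Ff\|^2_{L^2(S)}+\sum_l\|F(y_lf)\|^2_{L^2(S)}\Bigr),
$$
so (7) follows from the case $M=S$.

Now multiply $b$ by a cutoff in $(x,y)$ that equals $1$ on the fixed supports, and write
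$$
b=\iint e^{i(\beta\cdot y-\alpha\cdot x)}\,\hat b(\alpha,\beta,z,\lambda)\,d\alpha\,d\beta,\qquad
|\hat b|\lesssim\langle\alpha\rangle^{-N}\langle\beta\rangle^{-N}\langle\lambda\rangle^{d-j}.
$$
The pairing of $K_M(b)$ with $\overline{g(x)}f(y)$ is the integral of $\hat b\,F(e^{i\beta\cdot y}f)\,\overline{F(e^{i\alpha\cdot x}g)}$ over $\alpha,\beta,z,\lambda$. By Cauchy–Schwarz and (7), it is bounded by a constant times
$$
\iint\langle\alpha\rangle^{-N}\langle\beta\rangle^{-N}\|e^{i\beta\cdot y}f\|_{H^s}\|e^{i\alpha\cdot x}g\|_{H^{-s-j}}\,d\alpha\,d\beta\lesssim\|f\|_{H^s}\|g\|_{H^{-s-j}} .
$$
In the last step, $N$ is large and we used $\|e^{i\beta\cdot y}f\|_{H^s}\lesssim\langle\beta\rangle^{|s|}\|f\|_{H^s}$. ∎

*Proof of Corollary 3(i).* Choose $\tilde\chi$ as in the proof of Theorem 1(b). By Lemma 2 and (6), $T_{\chi-\tilde\chi}f$ is smooth at $p$. In the first case we may take $\tilde\chi=0$. In the second, (3) shows that $T_{\tilde\chi}$ is a pseudodifferential operator of order $0$ that is elliptic at $p$. ∎

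*Proof of Corollary 3(ii).* A pseudodifferential cutoff gives $f_0\in H^{s+k}_{\rm comp}$ with $f-f_0$ smooth at $p$. The set $O(p)\cap\mathrm{WF}(f-f_0)$ is compact and lies over $\Omega\setminus\{x_0\}$, and $f-f_0$ is $H^s$ at each of its points. A second cutoff therefore gives
$$
f=f_0+f_1+f_2,
$$
where $f_1\in H^s_{\rm comp}$ vanishes near $x_0$, and $\mathrm{WF}(f_2)$ misses $O(p)\cup\{p\}$. Then:

- $Tf_0\in H^{s+k}_{\rm loc}$, by (1) and Lemma 4 with $M=S$ and $j=0$.
- $Tf_1\in H^{s+k}$ near $x_0$. Indeed, multiply (5) by cutoffs in $x$ and $y$ with disjoint supports, and apply Lemma 4 with $M=\gamma$ and $j=k$.
- $Tf_2$ is smooth at $p$, by (6) and Theorem 1(a). ∎

*Proof of Corollary 3(iii).* If there are two circles, they meet only at $x_0$. So distinct points of $O(p)$ have distinct base points.

For $q\in O(p)\cap\mathrm{WF}(f)$, let $f_q$ be the conormal representative of $f$ at $q$, cut off to a small neighbourhood of the base point $y_q\in\Sigma_z$. Choose this neighbourhood to avoid $x_0$ and the other circle. By the contact hypothesis, we may also assume that the curve meets $\Sigma_z$ there only at $y_q$. Then $\mathrm{WF}(f-\sum_q f_q)$ misses $O(p)\cup\{p\}$, so it suffices to treat one $f_q$. By (6), only the term of (5) belonging to this $z$ affects $Tf_q$ at $p$.

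Let $R=|x_0-z|$. Near $y_q$, use as coordinates $u=|y-z|^2-R^2$ and the angle $t$ about $z$, measured from $y_q$. The curve is a graph $u=g(t)$ with $g(0)=g'(0)=0\ne g''(0)$. After reparametrizing $t$, we have $g(t)=\pm t^2$. Put $h=u\mp t^2$. Then $(h,t)$ are coordinates, the curve is $\{h=0\}$, and
$$
|y-z|^2=R^2+h\pm t^2 .
$$
Hence at $p$, $Tf_q$ equals
$$
\int e^{i\lambda(R^2-|x-z|^2)}E(x,\lambda)\,d\lambda,\qquad E(x,\lambda)=\int e^{\pm i\lambda t^2}D(x,t,\lambda)\,dt,
$$
where
$$
D(x,t,\lambda)=\int e^{i\lambda h}B(x,y,z,\lambda)\,f_q(y)\,\Bigl|\det\frac{\partial y}{\partial(h,t)}\Bigr|\,dh .
$$

The Fourier transform in $h$ of a compactly supported distribution conormal of order $r$ to $\{h=0\}$ is a symbol of order $r$, and it depends continuously on the amplitude [5, Section 18.2]. Apply this with the last argument of $B\in S^{-k}$ treated as a separate parameter, and then set that parameter equal to $\lambda$. This gives $D\in S^{r-k}$, with compact support in $t$.

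One-dimensional stationary phase now gives $E=O(\langle\lambda\rangle^{r-k-1/2})$. Applying $\partial_x$ or $\lambda\partial_\lambda$ to $E$ replaces $D$ by $\partial_xD$ or by $\lambda\partial_\lambda D-\frac12\partial_t(tD)$. Both are symbols of the same kind as $D$. Hence $E\in S^{r-k-1/2}$. Since $R^2-|x-z|^2$ is a defining function of $\Sigma_z$, this is the assertion. ∎
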